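\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\Fac}{\opname{Fac}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\ann}{\opname{ann}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\stt}{\opname{s\tau-tilt}}
\newcommand{\der}{\mathcal{D}^b}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{C}}
\newcommand{\D}{\mathbb{D}}

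\begin{document}

\title[On $\tau$-tilting graphs]{On $\tau$-tilting graphs for piecewise hereditary algebras and del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the support $\tau$-tilting graph of a finite dimensional algebra is connected whenever the endomorphism algebras of its support $\tau$-tilting modules have quivers without oriented cycles. It follows that the graph is connected for every algebra derived equivalent to a hereditary category, in particular for all tilted, canonical and quasitilted algebras, and also for all shod algebras. The criterion applies in dimension two as well: the graph is connected for every algebra derived equivalent to a del Pezzo surface.
\end{abstract}

\tableofcontents

\section{Introduction}

Mutation exchanges one indecomposable summand of a tilting object for another, and one would like to know when this process produces all tilting objects. For a hereditary abelian category $\mh$ with tilting objects, the problem was raised by Happel and Unger~\cite{HU}. The cluster-tilting graph of $\mh$ was shown to be connected in~\cite{BMRRT} for hereditary algebras, in~\cite{BKL} for tubular weighted projective lines, and in general by Fu and Geng~\cite{FG}.

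Adachi, Iyama and Reiten~\cite{AIR} attached such a graph to every finite dimensional algebra $\Lambda$. The \emph{$\tau$-tilting graph} $\mg(\Lambda)$ has the basic support $\tau$-tilting modules as vertices and the mutations as edges. In this language, the results above say that $\mg(\Lambda)$ is connected if $\Lambda$ is the endomorphism algebra of a cluster-tilting object in the cluster category of $\mh$. Connectedness is also known for $\tau$-tilting finite algebras~\cite{AIR}, and, by means of curves on surfaces, for gentle algebras~\cite{FGLZ}, skew-gentle algebras~\cite{HZZ} and surface rigid algebras~\cite{HL}. It fails in general~\cite[Example 4.3]{Pl}.

\begin{question*}
Which structural properties of $\Lambda$ force $\mg(\Lambda)$ to be connected?
\end{question*}

As far as we know, connectedness has not been established even for the algebras most directly attached to $\mh$, namely the endomorphism algebras of its tilting objects. Such an algebra is a quotient of a cluster-tilted algebra, but a quotient can acquire new $\tau$-rigid modules. Nor does it suffice to connect two silting complexes by silting mutations, as in~\cite{AI}, since the path has to consist of two-term complexes.

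Our main result is a criterion which applies to arbitrary algebras. We call a module \emph{triangular} if the quiver of its endomorphism algebra has no oriented cycles, loops included.

\begin{theorem}\label{t:main-1}
Let $\Lambda$ be a finite dimensional algebra. If all vertices of a connected component of $\mg(\Lambda)$ are triangular, then this component contains the zero module. In particular, $\mg(\Lambda)$ is connected if every support $\tau$-tilting $\Lambda$-module is triangular.
\end{theorem}

An object $A$ of a triangulated category is \emph{presilting} if $\Hom(A,A[i])=0$ for all $i>0$. We verify the hypothesis of Theorem~\ref{t:main-1} in the following two situations.

\begin{theorem}\label{t:main-2}
Let $\mh$ be a hereditary abelian category and $A$ a presilting object of $\der(\mh)$. Then $\mg(\End(A))$ is connected. In particular, the $\tau$-tilting graph of every piecewise hereditary algebra and of every shod algebra is connected.
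\end{theorem}

\begin{theorem}\label{t:main-3}
Let $X$ be a smooth complex del Pezzo surface and $A$ a presilting object of $\der(\coh X)$. Then $\mg(\End(A))$ is connected.
\end{theorem}

There is no restriction on the representation type, and the classification of hereditary categories is not used. In both cases the completions of any fixed $\tau$-rigid pair form a connected subgraph (Corollary~\ref{c:face}).

As in~\cite{BMRRT,FG}, we argue by induction on the number of simple modules, here with the help of Jasso's reduction~\cite{J}. The induction step passes from an indecomposable $\tau$-rigid module to a smaller compatible one. For hereditary algebras, descents of this kind through subcategories of rank two are due to Schofield (see~\cite{Ri}) and Hubery~\cite{Hub}, and Section~\ref{s:two} is modelled on their arguments. Over a general algebra there is an additional difficulty: a module which is small in a reduction of $\Lambda$ may come from a large $\Lambda$-module. We show that the reduction can be chosen so that any such increase creates an oriented cycle (Proposition~\ref{p:descent}). For del Pezzo surfaces we restrict to an anticanonical curve, a method of Kuleshov and Orlov~\cite{KO}. The connectedness theorem of Nordskova and Van den Bergh~\cite{NV} for these surfaces concerns a different graph, that of noncommutative crepant resolutions of the anticanonical cone.

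Let us state what is not achieved. The central open problem in this subject is the reachability conjecture, which predicts a connected cluster-tilting graph for quivers with a reddening sequence, see~\cite{Q,BFL}. We do not settle it. Jacobian algebras usually have oriented cycles, so Theorem~\ref{t:main-1} does not apply to them. For the same reason, our results complement the theorem of~\cite{FG} and do not contain it.

Section~\ref{s:prelim} collects the facts we need from $\tau$-tilting theory, and Section~\ref{s:reduction} shows that triangularity survives reduction. In Section~\ref{s:two} we prove an inequality for algebras with two simple modules. Theorem~\ref{t:main-1} is proved in Section~\ref{s:proof}, and Theorems~\ref{t:main-2} and~\ref{t:main-3} in Section~\ref{s:applications}. Some consequences are given in Section~\ref{s:consequences}.

\subsection*{Conventions}
We work over an algebraically closed field $k$ and write $\D=\Hom_k(-,k)$. Algebras and modules are finite dimensional, and modules are right modules. Hereditary abelian categories are $k$-linear with finite dimensional $\Hom$ and $\Ext$ spaces. We write $|M|$ for the number of isomorphism classes of indecomposable summands of $M$, and $\Fac M$ for the category of quotients of finite direct sums of copies of $M$. An object $M$ is \emph{rigid} if $\Ext^1(M,M)=0$.

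\section{$\tau$-tilting theory}\label{s:prelim}

\subsection{Support $\tau$-tilting modules}
A $\Lambda$-module $M$ is \emph{$\tau$-rigid} if $\Hom_\Lambda(M,\tau M)=0$, and \emph{$\tau$-tilting} if moreover $|M|=|\Lambda|$. It is \emph{support $\tau$-tilting} if it is a $\tau$-tilting module over $\Lambda/\Lambda e\Lambda$ for some idempotent $e$. Let $\stt\Lambda$ be the set of isomorphism classes of basic support $\tau$-tilting modules. The following facts are taken from~\cite[Sections 1 and 2]{AIR}.

\begin{proposition}\label{p:AIR}
Let $\Lambda$ be an algebra.
\begin{itemize}
\item[(1)] If $M$ is $\tau$-rigid, then $\Ext^1_\Lambda(M,\Fac M)=0$ and $\Fac M$ is a functorially finite torsion class.
\item[(2)] The map $M\mapsto \Fac M$ is a bijection from $\stt\Lambda$ onto the set of functorially finite torsion classes. The graph $\mg(\Lambda)$ is the Hasse diagram of the resulting partial order on $\stt\Lambda$.
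\item[(3)] A support $\tau$-tilting module $M$ is $\tau$-tilting if and only if it is sincere. In that case $M$ is a tilting module over $\Lambda/\ann M$.
\item[(4)] Let $T=V\oplus\overline{T}$ be a basic $\tau$-tilting module with $V$ indecomposable. Exactly one other element $T'$ of $\stt\Lambda$ has $\overline T$ as a summand, and $T'$ is adjacent to $T$. If $T'$ is sincere, then $T'=V'\oplus\overline T$ with $V'$ indecomposable.
\item[(5)] For an idempotent $e$, the set $\stt(\Lambda/\Lambda e\Lambda)$ consists of the elements of $\stt\Lambda$ annihilated by $e$.
\end{itemize}
\end{proposition}

The subset in (5) is closed under passing to smaller elements. Hence $\mg(\Lambda/\Lambda e\Lambda)$ is a full subgraph of $\mg(\Lambda)$.

\subsection{Triangular objects}
We use the following form of the definition from the introduction.

\begin{definition}
Let $M$ be an object of a $\Hom$-finite Krull--Schmidt category. A \emph{cycle} in $M$ is a sequence
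\[M_1\to M_2\to\cdots\to M_s\to M_1,\qquad s\geq 1,\]
of nonzero non-isomorphisms between indecomposable summands of $M$. The object $M$ is \emph{triangular} if it has no cycle.
\end{definition}

The case $s=1$ shows that every indecomposable summand of a triangular object has endomorphism algebra $k$. The basic example is due to Happel and Ringel.

\begin{lemma}[{\cite[Section 4]{HR}}]\label{l:HR}
Every rigid object $M$ of a hereditary abelian category is triangular.
\end{lemma}
\begin{proof}
By~\cite[Lemma 4.1]{HR}, whose proof is valid in any hereditary abelian category, a nonzero map between indecomposable summands of $M$ is a monomorphism or an epimorphism. A proper epimorphism followed by a proper monomorphism is nonzero and is neither. So a cycle would consist entirely of monomorphisms or entirely of epimorphisms. Its composite would not be nilpotent, although it lies in the radical of $\End(M_1)$.
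\end{proof}

\subsection{Presilting objects}
Let $\mt$ be a $\Hom$-finite Krull--Schmidt triangulated category, $A$ a presilting object of $\mt$, and $\Lambda=\End_\mt(A)$. Denote by $\mathcal{P}$ the full subcategory of cones of morphisms in $\add A$. The functor $H=\Hom_\mt(A,-)$ induces an equivalence
\[\mathcal{P}/[A[1]]\xrightarrow{\ \sim\ }\mod\Lambda\]
by~\cite[Proposition 6.2]{IY}. By~\cite{IJY}, applied to the thick subcategory generated by $A$, every support $\tau$-tilting $\Lambda$-module has the form $H(T)$ for a presilting object $T\in\mathcal P$.

\begin{lemma}\label{l:lift}
If every presilting object of $\mt$ is triangular, then so is every support $\tau$-tilting $\Lambda$-module.
\end{lemma}
\begin{proof}
The indecomposable summands of $H(T)$ are the images of the indecomposable summands of $T$ which do not belong to $\add A[1]$. Since $H$ is full on $\mathcal P$, a cycle in $H(T)$ lifts to a cycle in $T$.
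\end{proof}

\section{Reduction of $\tau$-tilting graphs}\label{s:reduction}

Let $U$ be a basic $\tau$-rigid $\Lambda$-module. For a module $M$, let $t_UM$ be its largest submodule in $\Fac U$, and put $f_UM=M/t_UM$. Define
\[\mw(U)=\{M\in\mod\Lambda\mid \Hom_\Lambda(U,M)=0=\Hom_\Lambda(M,\tau U)\}.\]
The next theorem is due to Jasso~\cite[Section 3]{J}; see also~\cite[Proposition 2.9]{AIR} and~\cite[Theorem 4.12]{DIRRT}.

\begin{theorem}\label{t:Jasso}
\begin{itemize}
\item[(1)] The category $\mw(U)$ is an exact abelian subcategory of $\mod\Lambda$. It is equivalent to $\mod\Lambda_U$ for an algebra $\Lambda_U$ with $|\Lambda_U|=|\Lambda|-|U|$.
\item[(2)] The elements of $\stt\Lambda$ having $U$ as a summand form an interval. Its least element $T_U$ satisfies $\Fac T_U=\Fac U$.
\item[(3)] Under the equivalence in $(1)$, the map $T\mapsto f_UT$ is an isomorphism of posets from this interval onto $\stt\Lambda_U$.
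\end{itemize}
\end{theorem}

Thus $\mg(\Lambda_U)$ is identified with a full subgraph of $\mg(\Lambda)$, and its vertex $0$ corresponds to $T_U$. For $U=0$ we have $\mw(U)=\mod\Lambda$, and $f_U$ is the identity.

\begin{lemma}\label{l:reduction}
Let $T\in\stt\Lambda$ have $U$ as a summand.
\begin{itemize}
\item[(1)] The functor $f_U$ is full on $\add T$.
\item[(2)] It sends the indecomposable summands of $T$ outside $\Fac U$ to pairwise non-isomorphic indecomposable modules, and the other summands to zero.
\item[(3)] If $T$ is triangular, then so is $f_UT$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M,N\in\add T$. As $t_UN\in\Fac T$, Proposition~\ref{p:AIR}\,(1) gives $\Ext^1_\Lambda(M,t_UN)=0$. So for every map $f_UM\to f_UN$, the composite $M\to f_UM\to f_UN$ lifts to $N$. This proves (1).

Clearly $f_UM=0$ if and only if $M\in\Fac U$. If $M$ is indecomposable and $f_UM\neq0$, then $\End(f_UM)$ is a nonzero quotient of the local ring $\End(M)$, and so is local. Suppose that $N$ is also indecomposable and $f_UM\cong f_UN$. Lifts of two mutually inverse isomorphisms compose to a unit of $\End(M)$, whence $M\cong N$. This proves (2).

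By (1) and (2), a cycle in $f_UT$ lifts to a cycle in $T$, which proves (3).
\end{proof}

\section{Algebras with two simple modules}\label{s:two}

The quiver of a triangular algebra with two simple modules has only parallel arrows. It has no paths of length two, so the algebra is hereditary. This gives access to the Euler form.

\begin{proposition}\label{p:two}
Let $\Gamma$ be an algebra with $|\Gamma|=2$, and let $U,Y,Y'$ be indecomposable $\Gamma$-modules. Assume that $U\oplus Y$ and $U\oplus Y'$ are $\tau$-tilting, that $U\oplus Y'$ is triangular, and that $Y\in\Fac U$ and $Y'\notin\Fac U$. Then:
\begin{itemize}
\item[(1)] There is an exact sequence $0\to Y'\to U^{\oplus r}\to Y\to 0$ with $r\geq1$.
\item[(2)] If $\ell\colon K_0(\mod\Gamma)\to\mathbb{Z}$ is a homomorphism which is positive on the simple modules, then
\[\ell(Y)\,\ell(Y')<\ell(U)^2.\]
\end{itemize}
\end{proposition}
\begin{proof}
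Put $T'=U\oplus Y'$, $B=\End_\Gamma(T')$ and $\Gamma'=\Gamma/\ann T'$. The algebra $B$ is hereditary by the remark above. By Proposition~\ref{p:AIR}\,(3), $T'$ is a tilting $\Gamma'$-module. The Brenner--Butler theorem (see~\cite{HR}) shows that $T'$ is also a tilting left $B$-module, with endomorphism algebra $\Gamma'$ up to taking opposites. By Lemma~\ref{l:HR}, the quiver of $\Gamma'$ has no oriented cycles. It has two vertices, so $\Gamma'$ is hereditary.

The modules $U,Y,Y'$ lie in $\Fac T'$, hence are $\Gamma'$-modules. Both $U\oplus Y$ and $U\oplus Y'$ are rigid over $\Gamma'$ and have two summands, so both are tilting $\Gamma'$-modules. Two different complements of an almost complete tilting module $U$ are the end terms of a short exact sequence with middle term in $\add U$~\cite{HU89,RS}. The right-hand term lies in $\Fac U$, so it is $Y$. This proves (1).

Let $\langle-,-\rangle$ be the Euler form of $\Gamma'$, and let $u,y,y'$ be the classes of $U,Y,Y'$. By (1) we have $y+y'=ru$, and there are nonzero maps $Y'\to U$ and $U\to Y$. Both tilting modules are triangular by Lemma~\ref{l:HR}. Hence $\Hom(U,Y')=0=\Hom(Y,U)$, and
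\[\langle u,u\rangle=\langle y',y'\rangle=1,\qquad \langle u,y'\rangle=0,\qquad \langle y',u\rangle=\langle ru-y,u\rangle=r.\]
Consider $z=\ell(u)\,y'-\ell(y')\,u$. Then
\[\langle z,z\rangle=\ell(u)^2-r\,\ell(u)\ell(y')+\ell(y')^2=\ell(u)^2-\ell(y)\ell(y').\]
The classes $u$ and $y'$ are linearly independent, so $z\neq0$. Since $\ell(z)=0$ and $\ell$ is positive on the two simple modules, the coordinates of $z$ in the basis of simples are $(a,-b)$ with $ab>0$. If $m$ is the number of arrows of $\Gamma'$, then
\[\langle z,z\rangle=a^2+b^2+mab>0.\]
This proves (2).
\end{proof}

\section{Proof of Theorem~\ref{t:main-1}}\label{s:proof}

The following proposition provides the descent.

\begin{proposition}\label{p:descent}
Let $|\Lambda|=n\geq2$ and let $U$ be an indecomposable $\tau$-rigid $\Lambda$-module. Assume that $T_U$ and all its neighbours in $\mg(\Lambda)$ are sincere and triangular. Then $T_U$ or one of its neighbours has an indecomposable summand of dimension less than $\dim_kU$.
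\end{proposition}
\begin{proof}
Write $T=T_U=U\oplus C$. Since $T$ is sincere, $|C|=n-1\geq1$. Every indecomposable summand $C'$ of $C$ lies in $\Fac U$, so $\Hom(U,C')\neq0$. As $T$ is triangular, it follows that $\Hom(C,U)=0$. Triangularity also allows us to choose an indecomposable summand $V$ of $C$ which receives no nonzero map from the other indecomposable summands of $C$. Write $C=V\oplus R$, where $R=0$ if $n=2$. Then
\begin{equation}\label{e:orth}
\Hom(R,U\oplus V)=0 .
\end{equation}

By Proposition~\ref{p:AIR}\,(4) and our hypothesis, $T$ has a triangular neighbour
\[T'=U\oplus V'\oplus R\]
with $V'$ indecomposable. We have $V'\notin\Fac U$, for otherwise $\Fac T'=\Fac U=\Fac T$ and so $T'\cong T$.

Now reduce with respect to $R$. The algebra $\Gamma=\Lambda_R$ has two simple modules, and we identify $\mod\Gamma$ with $\mw(R)$. By~\eqref{e:orth}, $f_RU=U$ and $f_RV=V$. Put $Y'=f_RV'$ and consider the exact sequence
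\[0\to t_RV'\to V'\to Y'\to0 .\]
Its left-hand term belongs to $\Fac R\subseteq\Fac U$. The class $\Fac U$ is closed under extensions and does not contain $V'$. Therefore $Y'\notin\Fac U$, and in particular $Y'\neq0$.

By Theorem~\ref{t:Jasso} and Lemma~\ref{l:reduction}, the modules $f_RT=U\oplus V$ and $f_RT'=U\oplus Y'$ are $\tau$-tilting over $\Gamma$, the module $Y'$ is indecomposable, and $U\oplus Y'$ is triangular. Since $\mw(R)$ is an exact abelian subcategory of $\mod\Lambda$, its epimorphisms are the surjective maps. So the conditions $V\in\Fac U$ and $Y'\notin\Fac U$ also hold in $\mod\Gamma$. For the same reason, the dimension of the underlying $\Lambda$-module is an additive function on $\mod\Gamma$, and it is positive on the simple $\Gamma$-modules. Proposition~\ref{p:two} now gives $\Hom(Y',U)\neq0$ and
\begin{equation}\label{e:ineq}
\dim_kV\cdot\dim_kY'<(\dim_kU)^2 .
\end{equation}

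We claim that $t_RV'=0$. If not, there is a nonzero map $R'\to V'$ for some indecomposable summand $R'$ of $R$. There is a nonzero map $U\to R'$, because $R'$ is a summand of $C$. There is a nonzero map $V'\to U$, because $Y'$ is a quotient of $V'$ and $\Hom(Y',U)\neq0$. The three modules are pairwise non-isomorphic, so
\[U\to R'\to V'\to U\]
is a cycle in $T'$. This contradiction proves the claim.

Hence $V'=Y'$, and by~\eqref{e:ineq} one of $V$ and $V'$ has smaller dimension than $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main-1}]
We use induction on $n=|\Lambda|$. If $n=1$, the graph has two vertices, the indecomposable projective module and $0$, and they are adjacent. Let $n\geq2$, and let $\fc$ be a component of $\mg(\Lambda)$ whose vertices are triangular.

Suppose first that some vertex $M$ of $\fc$ is not sincere. Choose a primitive idempotent $e$ with $Me=0$. By Proposition~\ref{p:AIR}\,(5), the component of $M$ in $\mg(\Lambda/\Lambda e\Lambda)$ is contained in $\fc$, so its vertices are triangular. By induction it contains $0$, and we are done.

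Suppose now that all vertices of $\fc$ are sincere. Among the indecomposable summands of the vertices of $\fc$, choose one of minimal dimension, say a summand $U$ of $M\in\fc$. Let $\fc'$ be the component of $f_UM$ in $\mg(\Lambda_U)$. By Theorem~\ref{t:Jasso}, every vertex of $\fc'$ has the form $f_UT$ with $T\in\fc$, and it is triangular by Lemma~\ref{l:reduction}. By induction $\fc'$ contains $0$, which means that $T_U\in\fc$. Then $T_U$ and its neighbours are sincere and triangular, and Proposition~\ref{p:descent} contradicts the choice of $U$. So this case does not occur.
\end{proof}

\section{Hereditary categories and del Pezzo surfaces}\label{s:applications}

By Theorem~\ref{t:main-1} and Lemma~\ref{l:lift}, it remains to show that presilting objects in the two derived categories are triangular.

\subsection{Hereditary categories}

\begin{proposition}\label{p:hereditary}
Let $\mh$ be a hereditary abelian category. Every presilting object $T$ of $\der(\mh)$ is triangular.
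\end{proposition}
\begin{proof}
The indecomposable objects of $\der(\mh)$ have the form $M[a]$ with $M\in\mh$, and $\Hom(M[a],N[b])=0$ for $b<a$. So all terms of a cycle in $T$ have the same shift. After shifting, we obtain a cycle in a rigid object of $\mh$, contrary to Lemma~\ref{l:HR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main-2}]
The first assertion follows from Proposition~\ref{p:hereditary}, Lemma~\ref{l:lift} and Theorem~\ref{t:main-1}. An algebra $\Lambda$ is piecewise hereditary if $\der(\mod\Lambda)$ is triangle equivalent to some $\der(\mh)$. The image of $\Lambda$ is then a presilting object with endomorphism algebra $\Lambda$. An algebra is shod if each indecomposable module has projective dimension or injective dimension at most one. By the main theorem of Buan and Zhou~\cite{BZ}, a shod algebra is the endomorphism algebra of a two-term silting complex in some $\der(\mh)$.
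\end{proof}

\subsection{Restriction to an anticanonical curve}
Let $k=\mathbb{C}$, and let $X$ be a smooth del Pezzo surface with canonical class $K$. We recall some classical facts. A general member of $|-K|$ is a smooth elliptic curve. If $K^2\geq2$, this linear system has no base points. If $K^2=1$, it is a pencil of irreducible curves with one base point. An irreducible curve $E$ with $E^2<0$ satisfies $E^2=K\cdot E=-1$.

Such a curve $E$ does not pass through a base point. Indeed, if it did, the member of the pencil through a second point of $E$ would contain $E$. That member would then equal $E$, which is impossible as it has self-intersection $1$.

For a smooth $D\in|-K|$, write $U|_D$ for the derived restriction of $U\in\der(\coh X)$.

\begin{lemma}\label{l:restriction}
If $T\in\der(\coh X)$ is presilting, then restriction to $D$ is fully faithful on $\add T$.
\end{lemma}
\begin{proof}
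Let $U,V\in\add T$. By Serre duality,
\[\Hom(U,V(K)[i])\cong\D\Hom(V,U[2-i]),\]
and this vanishes for $i=0,1$. Apply $\Hom(U,-)$ to the triangle $V(K)\to V\to V|_D\to V(K)[1]$ and use adjunction.
\end{proof}

We shall use the theorem of Kuleshov and Orlov that a rigid torsion-free sheaf on $X$ is locally free and is a direct sum of exceptional bundles~\cite[Section 2 and Theorem 5.2]{KO}.

\begin{lemma}\label{l:brick}
If $U\in\der(\coh X)$ is indecomposable and presilting, then $\End(U)=k$.
\end{lemma}
\begin{proof}
Let $H^i$ denote the cohomology sheaves of $U$. In the spectral sequence
\[E_2^{p,q}=\bigoplus_i\Ext^p(H^i,H^{i+q})\Longrightarrow\Hom(U,U[p+q]),\]
only the columns $p=0,1,2$ are nonzero. So $E_2^{1,0}$ survives, and every $H^i$ is rigid.

A rigid sheaf $F$ has no nonzero subsheaf of finite length. To see this, let $F_0$ be the largest such subsheaf and put $Q=F/F_0$. Then $\Hom(F_0,Q)=0$ and
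\[\Ext^2(Q,F_0)\cong\D\Hom(F_0,Q(K))=0 .\]
In the spectral sequence of the filtration $F_0\subseteq F$, these two vanishings show that $\Ext^1(F_0,F_0)$ is a subquotient of $\Ext^1(F,F)=0$; this is Mukai's lemma. Since $\chi(F_0,F_0)=0$, we get $F_0=0$.

Choose a general smooth $D\in|-K|$. It contains no associated point of any $H^i$, so the cohomology sheaves of $U|_D$ are the ordinary restrictions $H^i|_D$. As $D$ is ample, $H^i|_D\neq0$ whenever $H^i\neq0$. By Lemma~\ref{l:restriction}, $U|_D$ is indecomposable, and an indecomposable complex on a smooth curve is a shifted sheaf. So up to shift $U$ is a sheaf $F$. The sheaf $G=F|_D$ is indecomposable, and $\End(F)\cong\End(G)$.

\medskip
\noindent\textbf{Case 1:} $F$ has positive rank. Then $G$ is a vector bundle. Let $F_t$ be the torsion subsheaf of $F$. Since $F/F_t$ is torsion-free, the finite length sheaf $F_t|_D$ embeds in $G$, and so vanishes. A nonzero $F_t$ would have one-dimensional support, which meets $D$. Hence $F_t=0$. By the theorem of Kuleshov and Orlov, $F$ is an exceptional bundle.

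\medskip
\noindent\textbf{Case 2:} $F$ has rank zero. Then $G$ is an indecomposable sheaf of finite length $h=-K\cdot c_1(F)>0$. It is supported at a single point, and $\dim_k\End(G)=h$. Since $F$ is presilting, Riemann--Roch gives
\[h=\dim_k\End(F)=\chi(F,F)=-c_1(F)^2 .\]
Thus $c_1(F)^2<0$, and the support of $F$ has a component $E$ with $E^2=-1$. The curve $E$ contains no base point of $|-K|$. So the general curve $D$ avoids the finitely many points where $E$ meets the other components of the support. Every component meets $D$, while $G$ is supported at one point. Hence $E$ is the only component, and $c_1(F)=\mu E$ for some $\mu\geq1$. The two expressions for $h$ give $\mu=h=\mu^2$, so $h=1$.
\end{proof}

\begin{proposition}\label{p:delPezzo}
Every presilting object $T$ of $\der(\coh X)$ is triangular.
\end{proposition}
\begin{proof}
Fix a smooth $D\in|-K|$. By Lemma~\ref{l:restriction}, a cycle in $T$ restricts to a cycle in $T|_D$. By Lemma~\ref{l:brick}, the terms of the latter have endomorphism algebra $k$. Since $D$ is an elliptic curve, each of them has the form $G[a]$ with $G$ a stable bundle or a simple torsion sheaf~\cite{At}. Assign to it the pair $(a,\mu(G))$, where $\mu$ is the slope and $\mu(G)=+\infty$ for torsion sheaves. A nonzero non-isomorphism between two such objects strictly increases this pair in the lexicographic order. So there is no cycle.
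\end{proof}

Theorem~\ref{t:main-3} follows from Proposition~\ref{p:delPezzo}, Lemma~\ref{l:lift} and Theorem~\ref{t:main-1}.

\section{Consequences}\label{s:consequences}

In this section $\Lambda$ is an algebra all of whose support $\tau$-tilting modules are triangular. This covers the algebras of Theorems~\ref{t:main-2} and~\ref{t:main-3}.

\subsection{Faces}
A \emph{$\tau$-rigid pair} $(U,e\Lambda)$ consists of a basic $\tau$-rigid module $U$ and an idempotent $e$ with $Ue=0$. Its \emph{completions} are the elements of $\stt\Lambda$ which have $U$ as a summand and are annihilated by $e$. Following~\cite{FGLZ}, an algebra has the \emph{reachable-in-face property} if two completions of a pair that are joined in $\mg(\Lambda)$ are always joined through completions of that pair.

\begin{corollary}\label{c:face}
The completions of any $\tau$-rigid pair form a connected subgraph of $\mg(\Lambda)$. In particular, $\Lambda$ has the reachable-in-face property.
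\end{corollary}
\begin{proof}
The subgraph is the $\tau$-tilting graph of $(\Lambda/\Lambda e\Lambda)_U$. By Proposition~\ref{p:AIR}\,(5) and Lemma~\ref{l:reduction}, all support $\tau$-tilting modules of this algebra are triangular. Apply Theorem~\ref{t:main-1}.
\end{proof}

\subsection{Silting complexes and torsion classes}
The bijections of~\cite[Theorems 2.7 and 3.2]{AIR} respect the partial orders, so connectedness can be restated as follows.

\begin{corollary}
\begin{itemize}
\item[(1)] Every basic two-term silting complex over $\Lambda$ is obtained from the basic projective generator by finitely many irreducible mutations, through two-term complexes only.
\item[(2)] The Hasse diagram of the poset of functorially finite torsion classes of $\mod\Lambda$ is connected.
\end{itemize}
\end{corollary}

\end{document}
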